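\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\lc}{\mathtt{lc}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MCL}{\textsc{MCL}}

\title{Maximal Clique Listing with Linear Time Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsukiyama et al.\ showed in 1977 that the maximal cliques of a graph with $n$ vertices and $m$ edges can be listed with $O(nm)$ time delay. Makino and Uno, and then Comin and Rizzi, lowered the bound for dense graphs by fast matrix multiplication. With the exponents proved in 2026, the latter algorithm has time delay $O(n^{2+\eps})$, after a bootstrapping phase of $O(n^{5.25+\eps})$ steps. We give a deterministic algorithm with time delay $O(n+m)$, and a word-parallel version with time delay $O(n^2/\log n)$. Neither uses bootstrapping or matrix multiplication. The idea is to keep the candidate cliques in a trie, whose shape reveals which vertices of a candidate suffice to certify its maximality. These two algorithms use space proportional to the number of cliques listed. In polynomial space we obtain time delay $O((n+m)n^{\eps})$, again without bootstrapping.
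\end{abstract}

\emph{Keywords:} Maximal Clique Listing, Linear Time Delay, Output Sensitive Algorithm, Lexicographic Order, Trie.

\section{Introduction}

The \emph{Maximal Clique Listing} problem (\MCL) asks for all the inclusion-maximal sets of pairwise adjacent vertices of a graph $G$, each printed once. Let $G$ have $n$ vertices, $m$ edges, maximum degree $\Delta$ and $N$ maximal cliques. Since $N$ can be as large as $3^{n/3}$~\cite{MM65}, algorithms are compared by their \emph{time delay}, the longest wait between consecutive outputs or between the last output and termination. Some algorithms reach their time delay only after a longer \emph{bootstrapping} phase. We say that an algorithm works \emph{without bootstrapping} if the wait for its first output obeys the same bound.

The first polynomial time delay, $O(nm)$, is due to Tsukiyama, Ide, Ariyoshi and Shirakawa~\cite{TIAS77}. Chiba and Nishizeki~\cite{CN85} replaced the factor $n$ by the arboricity $a(G)$. Johnson, Yannakakis and Papadimitriou~\cite{JYP88} produced the solutions in lexicographic order, with $O(n^3)$ time delay and exponential space. Makino and Uno~\cite{MU04} broke the cubic bound, reaching $O(n^{\omega+\eps})$ with one square matrix product per clique. Comin and Rizzi~\cite{CR} used one rectangular product per batch of $n^2$ cliques. They obtained time delay $O(n^{2.094})$, with $O(n^{5.373})$ bootstrapping time and $O(n^{4.280})$ space.

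In 2026 the exponents behind the last two results dropped to $\omega\le 9/4$~\cite{OAI26} and $\omega(1,1/2,1)=2$~\cite{Uzn26,ABZ26}. This brings the time delay of Comin and Rizzi down to $O(n^{2+\eps})$ for every $\eps>0$, which is the best bound for general graphs that we know of. Table~\ref{tab} uses the new exponents. For very sparse graphs there are also bounds in terms of degree or degeneracy~\cite{MU04,CGMV16,Man19}, which are incomparable with ours; see~\cite{Man26} for a recent account.

\begin{table}[htb]
\centering
\caption{Output-sensitive algorithms for \MCL, with the 2026 exponents.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|lccc|}
\hline
Algorithm & Bootstrapping & Time Delay & Work Space\\
\hline
Theorem~\ref{thm:linear} & none & $O(n+m)$ & $O(N(n+m))$\\
Theorem~\ref{thm:packed} & none & $O(n^2/\log n)$ & $O(Nn^2/\log n)$\\
Theorem~\ref{thm:poly}(a) & none & $O(n^{2+\eps})$ & $O(n^{4+\eps})$\\
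Theorem~\ref{thm:poly}(b) & none & $O(n+m\Delta^{\eps})$ & $n^{O(1/\eps)}$\\
\hline
Comin, Rizzi~\cite{CR} & $O(n^{5.25+\eps})$ & $O(n^{2+\eps})$ & $O(n^{4.25+\eps})$\\
Makino, Uno~\cite{MU04} & none & $O(n^{2.25+\eps})$ & $O(n^2)$\\
Johnson et al.~\cite{JYP88} & none & $O(n^3)$ & exponential\\
Chiba, Nishizeki~\cite{CN85} & none & $O(a(G)\,m)$ & $O(n+m)$\\
Tsukiyama et al.~\cite{TIAS77} & none & $O(nm)$ & $O(n+m)$\\
\hline
\end{tabular}
\end{table}

All these algorithms derive up to $n$ candidates from each maximal clique and test each candidate for maximality. The tests are the bottleneck, because a test compares every vertex of the candidate with every vertex that might extend it.

\paragraph{Contribution.}
We show that it suffices to compare an amortized constant number of vertices per candidate. All our algorithms are deterministic, and the machine model is given in Section~\ref{sec:background}.

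\begin{Thm}\label{thm:linear}
The maximal cliques of any graph can be listed, without repetitions and without bootstrapping, with time delay
\[O(n+m).\]
The space used up to the $x$-th output is $O(x(n+m))$.
\end{Thm}

\begin{Thm}\label{thm:packed}
Suppose that the adjacency matrix is given with $\Theta(\log n)$ entries per word. For any prescribed order of the vertices, the maximal cliques can be listed in lexicographic order, without repetitions and without bootstrapping, with time delay
\[O(n^2/\log n).\]
The space used up to the $x$-th output is $O(xn^2/\log n)$.
\end{Thm}

By complementation, Theorem~\ref{thm:packed} also holds for maximal independent sets. Its bound is optimal without bootstrapping: on a complete graph, every pair of vertices must be inspected before the first output.

Theorems~\ref{thm:linear} and~\ref{thm:packed} use no matrix multiplication but, like~\cite{JYP88}, they may need exponential space. Combining them with batched matrix products gives polynomial space at a small cost in time.

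\begin{Thm}\label{thm:poly}
For every fixed $\eps\in(0,1]$, the maximal cliques of any graph can be listed, without repetitions and without bootstrapping,
\begin{enumerate}
\item[(a)] with time delay $O(n^{2+\eps})$, in $O(n^{4+\eps})$ space;
\item[(b)] with time delay $O(n+m\Delta^{\eps})$, in $n^{O(1/\eps)}$ space.
\end{enumerate}
\end{Thm}

Part~(a) keeps the time delay of the updated algorithm of Comin and Rizzi, removes its bootstrapping phase and reduces its space. We stress that for $m=\Theta(n^2)$ our time delays still have exponent~$2$. In that range the gain in time delay over~\cite{CR} is subpolynomial, while the best exponent without bootstrapping drops from $2.25$ to $2$.

The closest earlier work is~\cite{JYP88}, from which we take the candidates and their processing in lexicographic order. We number the vertices by degree as in~\cite{CN85}. Nourine and Raynaud~\cite{NR99} used a trie to obtain quadratic time per solution in the special case of maximal bicliques of a bipartite graph. Manoussakis~\cite{Man19} rejects non-maximal candidates with a suffix tree of the cliques already found. Inspecting a string only where its trie branches is the principle of Morrison's Patricia search~\cite{Mor68}. Our new ingredient is the Certification Lemma, which shows that such an inspection is enough to recognize the next maximal clique.

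\paragraph{Organization.}
Section~\ref{sec:background} fixes the notation. Section~\ref{sec:trie} introduces the trie and its marked nodes, and Section~\ref{sec:cert} proves the Certification Lemma. Theorems~\ref{thm:linear} and~\ref{thm:packed} are proved in Section~\ref{sec:algo}, and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}. Section~\ref{sec:conclusion} lists open questions.

\section{Background and Notation}\label{sec:background}

Let $G=(V,E)$ be a simple undirected graph with $V=\{1,\dots,n\}$ and $n\ge2$. We write $\Gamma(v)$ for the neighbourhood of $v$, so that $v\notin\Gamma(v)$, and $\delta(v)=|\Gamma(v)|$. For $S\subseteq V$ let $S_{<v}=\{u\in S: u<v\}$, and define $S_{\le v}$ likewise.

We identify a set with the increasing sequence of its elements, and we order sets as in a dictionary. Thus $S\prec S'$ if $S$ is a proper prefix of $S'$, or if $S$ has the smaller entry at the first position where they differ. The sets having a given prefix $S$ form an interval of this order, which begins at $S$. No maximal clique is a prefix of another one. Hence distinct maximal cliques satisfy $Q\prec K$ if and only if the least element of their symmetric difference $Q\triangle K$ lies in $Q$. We denote the maximal cliques by
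\[K_1\prec K_2\prec\dots\prec K_N.\]

The \emph{lexicographic completion} $\lc(S)$ of a clique $S$ is the first maximal clique that contains $S$. It is obtained in $O(n+m)$ time by scanning the vertices in increasing order and adding each one that is adjacent to the whole current clique. By definition $K_1=\lc(\emptyset)$, and
\begin{equation}\label{eq:sandwich}
S\subseteq S'\subseteq\lc(S)\quad\Longrightarrow\quad\lc(S')=\lc(S).
\end{equation}

\begin{Prop}\label{prop:earlier}
Let $K$ and $Q$ be maximal cliques. If $K_{<u}\cup\{u\}\subseteq Q$ for some $u\notin K$, then $Q\prec K$.
\end{Prop}
\begin{proof}
We have $u\in Q\setminus K$, and $K\setminus Q$ has no element smaller than $u$.
\end{proof}

\paragraph{The Model.}
We use a RAM with unit-cost operations on $O(\log n)$-bit integers and unit-cost memory accesses through pointers. A pointer occupies one cell. Pointers serve only for addressing, and they have $O(\log n)$ bits as long as the space is polynomial. This is always so in Theorem~\ref{thm:poly}. Except in Theorem~\ref{thm:packed}, the graph is given by adjacency lists.

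The following buffering argument is folklore; see, e.g.,~\cite{CS23}.

\begin{Prop}\label{prop:buffer}
Let $\tau\ge n$ be known. Suppose that a procedure reports $N'$ cliques, the $x$-th one within $x\tau$ steps, and halts within $(N'+1)\tau$ steps. Then the same cliques can be printed in the same order with time delay $O(\tau)$, without bootstrapping. The extra space is that of a queue of reported cliques.
\end{Prop}
\begin{proof}
Run the procedure in slots of $\tau$ steps, append the reported cliques to a queue, and print the head of the queue after each slot. The queue is non-empty at the end of each of the first $N'$ slots, and the procedure halts by the end of the next one.
\end{proof}

\section{The Trie of Seeds}\label{sec:trie}

The \emph{seed} of a maximal clique $P$ at a vertex $v$ is the clique
\[\sigma(P,v)=\big(P_{<v}\cap\Gamma(v)\big)\cup\{v\}.\]
Note that $P=\sigma(P,\max P)$. A non-empty clique $S$ is \emph{saturated} if no vertex smaller than $\max S$ is adjacent to all of $S$. A saturated clique is a prefix of every clique that contains it, and in particular of $\lc(S)$.

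Let $K\ne K_1$ be a maximal clique. Its \emph{index} is the largest $v$ such that $\lc(K_{<v})\ne K$. The index exists because $v=1$ has this property. The \emph{parent} of $K$ is $\lc(K_{<v})$. The next proposition is the basis of~\cite{TIAS77,JYP88,MU04}, and we include its short proof.

\begin{Prop}\label{prop:parent}
Let $K\ne K_1$ have index $v$ and parent $P$, and let $S=K_{\le v}$. Then $P\prec K$, $v\in K$, $\lc(S)=K$, $S$ is saturated, and $S=\sigma(P,v)$.
\end{Prop}
\begin{proof}
Both $P$ and $K$ contain $K_{<v}$, so $P\prec K$. The maximality of $v$ gives $\lc(S)=K$; for $v=n$ this is trivial. Hence $S\ne K_{<v}$, that is, $v\in K$.

Suppose that some $j<v$ is adjacent to all of $S$. Then $j\notin K$, and by Proposition~\ref{prop:earlier} a maximal clique containing $S\cup\{j\}$ precedes $K$. This contradicts $\lc(S)=K$, so $S$ is saturated. Finally, $P_{<v}\cap\Gamma(v)$ contains $K_{<v}$, and any further element of it would be adjacent to all of $S$.
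\end{proof}

For $1\le x\le N$, the \emph{seeds of $\T_x$} are the sets $\sigma(K_y,v)$ with $y\le x$ and $v\in V$. The trie $\T_x$ has as nodes all the prefixes of these seeds. Its root is $\emptyset$. Any other node $S$ has \emph{label} $\max S$ and is a child of $S\setminus\{\max S\}$. Siblings are ordered by label, so that the preorder of $\T_x$ is $\prec$. Every node is a clique, and every leaf is a seed.

A non-root node is \emph{marked} in $\T_x$ if it is a seed of $\T_x$ or if it has a sibling with a larger label. A marked node stays marked as $x$ grows.

\begin{Prop}\label{prop:count}
The trie $\T_x$ has at most $x(n+2m)$ non-root nodes, and at most $2nx$ marked nodes. If $\delta(1)\le\dots\le\delta(n)$, then
\[\sum_{S\text{ marked in }\T_x}\delta(\max S)\le 4mx.\]
\end{Prop}
\begin{proof}
The seed $\sigma(P,v)$ has label $v$ and at most $\delta(v)+1$ elements, which gives the first bound. There are at most $nx$ seeds, and the degrees of their labels sum to at most $2mx$.

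If a node $S$ has a next sibling $S'$, let $\lambda(S)$ be the leaf reached from $S'$ by always moving to the first child. The map $\lambda$ is injective, because $S'$ is the first node on the way up from $\lambda(S)$ that is not a first child. Moreover, $\lambda(S)$ is a seed whose label is larger than that of $S$. So the nodes with a next sibling are no more numerous than the seeds. When the degrees are sorted, they also contribute no more to the sum.
\end{proof}

\section{Certifying a Seed by Its Marked Prefixes}\label{sec:cert}

\paragraph{An Overview.}
For a node $S$ of $\T_x$ define
\[R_x(S)=\{z\in S: S_{\le z}\text{ is marked in }\T_x\}.\]
A seed $S$ with label $v$ is \emph{certified} in $\T_x$ if every vertex of $\Gamma(v)_{<v}\setminus S$ has a non-neighbour in $R_x(S)$. Since $R_x(S)\subseteq S$, a certified seed is saturated.

Certification is cheap to test during a traversal of the trie, because work is needed only at marked nodes and is shared by all the seeds below them. The danger is that a saturated seed may fail to be certified. We show that this cannot happen to the seed of the next maximal clique.

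As an example, take the cycle $1,2,4,5$ together with a vertex $3$ adjacent to all the others. The maximal cliques are $123\prec135\prec234\prec345$, and the seeds of $\T_3$ are
\[1,\ 12,\ 123,\ 13,\ 135,\ 2,\ 23,\ 234,\ 34,\ 345.\]
The node $3$ is unmarked. The seed $34$ has $R_3(34)=\{4\}$, and it is not certified because of the vertex $2$. The seed $345$ has $R_3(345)=\{4,5\}$. It is certified, since the only vertex to be excluded is $1$, which is not adjacent to $4$.

\begin{Lem}[Certification Lemma]\label{lem:cert}
Let $1\le x<N$, and let $v$ be the index of $K=K_{x+1}$. Then $S=K_{\le v}$ is a certified seed of $\T_x$.
\end{Lem}
\begin{proof}
Every maximal clique that precedes $K$ has all its seeds in $\T_x$. Let $P$ be the parent of $K$. By Proposition~\ref{prop:parent}, $S=\sigma(P,v)$ is a saturated seed of $\T_x$. Put
\[T=K_{<v},\qquad J=\Gamma(v)_{<v}\setminus T,\qquad D(j)=T\setminus\Gamma(j)\quad\text{for }j\in J.\]
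Then $T\subseteq P$ and $J\cap K=\emptyset$. Each $D(j)$ is non-empty because $S$ is saturated. We must show that each $D(j)$ meets $R_x(S)$, and it is enough to do so for those that are minimal under inclusion.

Fix such a minimal set $D=D(j)$, and let $z=\min D$. We prove that the node $K_{\le z}$ is marked. Note that $z<v$ and $K_{<z}\subseteq T\setminus D$. The minimality of $D$ gives:
\begin{equation}\label{eq:min}
\text{if $h\in J$ is adjacent to all of $T\setminus D$, then $D(h)=D$, and so $h\notin\Gamma(z)$.}
\end{equation}

\emph{Case 1: some $h\in J$ with $h<z$ has $D(h)=D$.}
The set $(T\setminus D)\cup\{h,v\}$ is a clique containing $K_{<h}\cup\{h\}$. Extend it to a maximal clique $Q$. By Proposition~\ref{prop:earlier}, $Q\prec K$.

The set $Q_{<z}\cap\Gamma(z)$ contains $K_{<z}$. Any further element lies outside $T$ and, being in $Q$, is adjacent to $v$ and to all of $T\setminus D$. It would thus be a member of $J$ that violates~\eqref{eq:min}. Hence $\sigma(Q,z)=K_{\le z}$, and $K_{\le z}$ is marked because it is a seed.

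\smallskip
From now on assume that Case~1 does not apply. In particular $j>z$. It suffices to find a seed $S'$ of $\T_x$ with
\begin{equation}\label{eq:sibling}
S'_{<z}=K_{<z},\qquad z\notin S',\qquad \max S'>z,
\end{equation}
since a prefix of such a seed is a sibling of $K_{\le z}$ with a larger label. Observe that $K_{<z}\subseteq P_{<z}\cap\Gamma(j)$.

\smallskip
\emph{Case 2: $P_{<z}\cap\Gamma(j)=K_{<z}$.}
Since $j>z$ and $z\notin\Gamma(j)$, the seed $S'=\sigma(P,j)$ satisfies~\eqref{eq:sibling}.

\smallskip
\emph{Case 3: some $u\in P_{<z}\cap\Gamma(j)$ is not in $K$.}
The set $(T\setminus D)\cup\{u\}$ lies in $P$ and in $\Gamma(j)$. Hence $(T\setminus D)\cup\{u,j\}$ is a clique, and it contains $K_{<u}\cup\{u\}$. Extend it to a maximal clique $Q$. By Proposition~\ref{prop:earlier}, $Q\prec K$. Also $z\notin Q$, because $j\in Q$.

The set $Q_{<z}\cap\Gamma(v)$ contains $K_{<z}$. Any further element $h$ would belong to $J$ and be adjacent to all of $T\setminus D$. Then $D(h)=D$ by~\eqref{eq:min}, and Case~1 would apply. So there is no such element, and $S'=\sigma(Q,v)$ satisfies~\eqref{eq:sibling}.
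\end{proof}

\section{A Linear Time Delay Algorithm for \MCL}\label{sec:algo}

Algorithm~\ref{alg} makes a single preorder pass over the trie while the trie grows.

\smallskip
\begin{algorithm}[H]
\caption{Listing the Maximal Cliques in Lexicographic Order.}\label{alg}
\DontPrintSemicolon
\KwIn{A graph $G=(V,E)$.}
\KwOut{The sequence $K_1,\dots,K_N$.}
$\T\leftarrow$ the trie consisting of the root; $P\leftarrow\lc(\emptyset)$\;
\While{true}{
  report $P$\;
  \lForEach{$v\in V$}{insert $\sigma(P,v)$ into $\T$ and flag it as a seed}
  scan the nodes after $P$ in preorder, stopping at the first certified seed $S$\;
  \lIf{there is no such seed}{halt}
  $P\leftarrow\lc(S)$\;
}
\end{algorithm}
\smallskip

\paragraph{Description of Algorithm~\ref{alg}.}
We call the $x$-th iteration of the loop \emph{round $x$}. After the insertions, $P$ is a leaf of the trie, and the scan starts there. The scan moves along tree edges. It \emph{enters} a node when it comes down to it, and \emph{leaves} a node when it goes up from it. The trie and its marks do not change during a scan.

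\begin{Prop}\label{prop:correct}
Algorithm~\ref{alg} reports $K_x$ in round $x$, and it halts in round $N$. Each node is entered at most once in the whole execution.
\end{Prop}
\begin{proof}
Round $1$ reports $K_1$. Assume that rounds $1,\dots,x$ report $K_1,\dots,K_x$, so that round $x$ scans $\T_x$. A certified seed $S\succ K_x$ is saturated, so $K_x\prec S\preceq\lc(S)$. If $x=N$, no such seed exists, and the algorithm halts.

Let $x<N$, and let $S^*$ be the certified seed given by Lemma~\ref{lem:cert}. It is a prefix of $K_{x+1}=\lc(S^*)$. If $S^*\preceq K_x$, then $K_x$ would lie between $S^*$ and $K_{x+1}$. It would therefore contain $S^*$, contradicting $\lc(S^*)=K_{x+1}$. So $S^*\succ K_x$, and the scan stops at a seed $S$ with
\[K_x\prec S\preceq S^*\preceq K_{x+1}\preceq\lc(S).\]
The last relation holds because $\lc(S)$ is a maximal clique after $K_x$. As $S$ is a prefix of $\lc(S)$, it is also a prefix of $K_{x+1}$. Hence $\lc(S)=K_{x+1}$.

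The nodes entered in round $x$ come after $K_x$ and, if $x<N$, not after $K_{x+1}$. These ranges are disjoint for different rounds.
\end{proof}

\begin{Prop}\label{prop:time}
If $\delta(1)\le\dots\le\delta(n)$, then the first $x$ rounds of Algorithm~\ref{alg} can be executed in $O(x(n+m))$ time, for every $x\le N$.
\end{Prop}
\begin{proof}
Each node stores its label, its seed flag, and pointers to its parent, first child and next sibling. So we can tell in constant time whether it is marked. The children of the root are also kept in an array indexed by label, and their sibling pointers are rebuilt in $O(n)$ time before each scan. Reporting $P$ and computing $\lc(S)$ take $O(n+m)$ time per round.

\smallskip
\emph{Fact 1. The insertions of one round take $O(n+m)$ time.}

Given the characteristic vector of $P$ and sorted adjacency lists, we build $\sigma(P,v)$ in $O(1+\delta(v))$ time. Let $u\le v$ be its first element. We find or create the node $\{u\}$ through the array. We then follow first-child and next-sibling pointers until the seed is found or the search fails. The labels inspected are strictly increasing. They lie in $\Gamma(u)$, because the nodes inspected are cliques containing $u$. So there are at most $\delta(u)\le\delta(v)$ of them. After that, at most $\delta(v)$ nodes are created. Summing over $v$ proves the fact.

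\smallskip
\emph{Fact 2. The first $x$ scans take $O(x(n+m))$ time.}

During the scan of round $y$ we maintain the characteristic vector of the current node $S$, together with
\[r=|R_y(S)|\qquad\text{and}\qquad c[j]=|R_y(S)\cap\Gamma(j)|\quad\text{for all }j\in V.\]
At the start of the scan these are computed from scratch for $S=K_y$, in $O(n+m)$ time. This accounts for any marks that the insertions have created on the current path.

Entering or leaving a node with label $z$ costs $O(1)$ if the node is unmarked, and $O(1+\delta(z))$ if it is marked. A seed $S$ with label $v$ is certified if and only if $c[j]<r$ for all $j\in\Gamma(v)_{<v}\setminus S$. This test costs $O(1+\delta(v))$, the same as entering $S$.

A node left in round $y$ either was entered in that round or is a prefix of $K_y$. Leaving the prefixes of $K_y$ costs $O(n+m)$. All remaining work is charged to the nodes entered. Each node is entered at most once by Proposition~\ref{prop:correct}, and if it is marked at that time, then it is marked in $\T_x$. Proposition~\ref{prop:count} bounds the total by $O(x(n+m))$.
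\end{proof}

Bucket sort renumbers the vertices by degree and sorts the adjacency lists in $O(n+m)$ time. The time delay in Theorem~\ref{thm:linear} now follows from Propositions~\ref{prop:correct}, \ref{prop:time} and~\ref{prop:buffer}. The space bound holds because the space used is at most proportional to the time elapsed.

\subsection{An $O(n^2/\log n)$ Time Delay: The Proof of Theorem~\ref{thm:packed}}

Lemma~\ref{lem:cert}, Proposition~\ref{prop:correct} and the bound $2nx$ on the number of marked nodes hold for every numbering of the vertices. We now skip the unmarked nodes and handle sets word by word.

\begin{Prop}\label{prop:packed}
Given the packed adjacency matrix, the first $x$ rounds of Algorithm~\ref{alg} can be executed in $O(xn^2/\log n)$ time, for every $x\le N$.
\end{Prop}
\begin{proof}
Let $b=\lceil\frac14\log_2n\rceil$ and $L=\lceil n/b\rceil$. We store each vertex set in $L$ blocks of $b$ bits; the input is put in this form in $O(nL)$ time. A Boolean operation, a truncation $S\mapsto S_{<v}$, or the search for a least or greatest element takes $O(L+b)=O(L)$ time. So the $n$ seeds of a clique, and a completion $\lc(S)$, are computed in $O(nL)$ time.

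\smallskip
\emph{Encoding the seeds.}
The \emph{code} of a seed $S$ is the string of length $bL$ with the symbol $e$ at position $\max S$, the symbol $1$ at the other elements of $S$, and $0$ elsewhere. With the symbols ordered by $e<1<0$, the dictionary order of the codes is $\prec$.

An element $z<\max S$ of $S$ belongs to $R_x(S)$ if and only if the code of some seed of $\T_x$ first differs from the code of $S$ at position $z$. Indeed, that code has $e$ at $z$ exactly when the seed is $S_{\le z}$. It has $0$ at $z$ exactly when the seed passes through a later sibling of $S_{\le z}$.

\smallskip
\emph{Storing the codes.}
We cut the codes into blocks of $b$ symbols and keep them in a trie of depth $L$ whose edges carry blocks. A block is represented by the corresponding $b$ bits of $S$ and $b$ bits of $\{\max S\}$, so it has at most $4^b=O(\sqrt n)$ possible values. Siblings are linked in sorted order, and each node with at least two children has a table of them indexed by block. Each edge also stores a $b$-bit mask. The mask holds, for every sibling edge, the first position at which the two blocks differ.

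An insertion walks down in $O(L)$ time. If the code is new, it attaches a single path to a single existing node. The table, the sibling links and the masks at that node are created or updated in $O(b\sqrt n)=O(L)$ time. The other new edges have empty masks. Moving from a seed to the next one takes $O(L)$ time. So does computing $R_x(S)$: concatenate the masks on the path to $S$, intersect with $S$, and add $\max S$.

\smallskip
\emph{Scanning.}
Let $S$ be the current seed, with $R_x(S)=\{z_1<\dots<z_r\}$. We keep a stack of the pairs $(z_i,W_i)$, where $W_i=\Gamma(z_1)\cap\dots\cap\Gamma(z_i)$. Since $z_r=\max S$, the seed is certified if and only if $(W_r)_{<z_r}\subseteq S$.

At the start of a scan we build the stack from scratch, with at most $n$ pushes. To move from $S$ to the next seed $S'$, we pop the entries beyond their longest common prefix and push the elements of $R_x(S')$ beyond that prefix. A push costs $O(L)$. Apart from the initial ones, each push corresponds to entering a marked node, and each move makes at least one push. By Propositions~\ref{prop:count} and~\ref{prop:correct}, the first $x$ rounds make at most $3nx$ pushes. They also make $nx$ insertions, so their total time is $O(xnL)$.
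\end{proof}

Theorem~\ref{thm:packed} follows from Propositions~\ref{prop:correct}, \ref{prop:packed} and~\ref{prop:buffer}, with the space again bounded by the time elapsed.

\section{Polynomial Space without Bootstrapping}\label{sec:poly}

\paragraph{An Overview.}
The batched search of Comin and Rizzi~\cite{CR} works in polynomial space, but it needs a reserve of cliques to print while it is busy. Their bootstrapping phase collects this reserve. We collect it with Algorithm~\ref{alg} instead, printing as we go. For part~(b) we also replace their single matrix product by smaller products attached to the edges of $G$.

In this section the vertices are numbered by non-decreasing degree, and we assume $m\ge1$. We use the following bounds over $\mathbb Q$, from~\cite[Corollary~1.2]{Uzn26} and~\cite[Theorem~1.2]{ABZ26}:
\begin{equation}\label{eq:mm}
\omega(2,1,2)=4,\qquad \omega(k,1,1)\le k+1+\frac1{4k}\quad(k\ge1).
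\end{equation}
Here $\omega(a,b,c)$ is the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. Any larger exponent is attained by applying a fixed bilinear identity recursively, to depth $O(\log n)$. After clearing denominators, a product of $0/1$ matrices therefore involves only $O(\log n)$-bit integers.

\subsection{The Batched Search}

By Proposition~\ref{prop:parent}, the parent relation defines a tree on the maximal cliques with root $K_1$. This is the reverse search tree (RS-tree) of~\cite{TIAS77,MU04,CR}. The next proposition restates the description of its children from~\cite{MU04,CR}. For a maximal clique $P$ and a vertex $v$, put
\begin{align*}
T(P,v)&=P_{<v}\cap\Gamma(v),\\
C(P,v)&=\{j\in V: T(P,v)\subseteq\Gamma(j)\},\\
I(P)&=\{j\in V\setminus P: P_{<j}\subseteq\Gamma(j)\}.
\end{align*}

\begin{Prop}\label{prop:children}
A maximal clique $P$ has a child of index $v$ if and only if $v\notin P$ and $C(P,v)$ is disjoint from $I(P)\cup\Gamma(v)_{<v}$. This child is then $\lc(\sigma(P,v))$. The RS-tree has height at most $n$.
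\end{Prop}
\begin{proof}
Write $T=T(P,v)$, $S=\sigma(P,v)$ and $C=C(P,v)$. By definition, $C\cap\Gamma(v)_{<v}=\emptyset$ says that $S$ is saturated. Next, $C\cap I(P)=\emptyset$ says that $\lc(T)=P$. Indeed, if $j\in C\cap I(P)$, then the clique $T\cup P_{<j}\cup\{j\}$ extends to a maximal clique before $P$, by Proposition~\ref{prop:earlier}. Conversely, if $\lc(T)\prec P$, then the least element of $\lc(T)\triangle P$ lies in $C\cap I(P)$.

Let $K$ be a child of $P$ with index $v$. By Proposition~\ref{prop:parent}, $S=K_{\le v}$ is saturated, $K=\lc(S)$ and $P=\lc(T)$. Also $v\notin P$, since otherwise $S\subseteq P\prec\lc(S)$.

Conversely, assume the conditions and let $K=\lc(S)$. Saturation gives $K_{\le v}=S$. Hence $\lc(K_{<v})=P\ne K$, while $\lc(K_{<w})=K$ for all $w>v$ by~\eqref{eq:sandwich}. So $K$ has index $v$ and parent $P$.

Finally, $\lc(T)=P$ and~\eqref{eq:sandwich} give $\lc(P_{<w})=P$ for all $w\ge v$. So the indices strictly increase along every downward path.
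\end{proof}

We now fix a batch size $B$ and a time per clique $\tau$. Let $k=\lfloor 1/(4\eps)\rfloor+1$, and let $c$ be a sufficiently large constant depending on $\eps$. For the two parts of Theorem~\ref{thm:poly} we take, respectively,
\[\text{(a)}\quad B=n^2,\ \ \tau=c\,n^{2+\eps};\qquad\qquad
\text{(b)}\quad B=\Delta^{k+1},\ \ \tau=c\,(n+m\Delta^{\eps}).\]

\begin{Prop}\label{prop:batch}
In both cases, the indices of the children of any $B$ or fewer maximal cliques can be found in $O(B\tau)$ time.
\end{Prop}
\begin{proof}
For each clique $P$, the set $I(P)$ and all the sets $T(P,v)$ take $O(n+m)$ time. It remains to test the condition of Proposition~\ref{prop:children}.

(a) We use the product of~\cite{CR}. The first matrix is $n^2\times n$. Its rows are the characteristic vectors of the given cliques, padded with zero rows. The second is $n\times n^2$, with a $1$ in position $(w,(v,j))$ exactly when $w\in\Gamma(v)_{<v}\setminus\Gamma(j)$. Entry $(P,(v,j))$ of the product is zero if and only if $j\in C(P,v)$. By~\eqref{eq:mm}, the time is $O(n^{4+\eps})$.

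(b) Fix $v$ and let $d=\delta(v)$. If $T(P,v)=\emptyset$, then $C(P,v)=V$ and the test is immediate. Group the other cliques by $u=\min T(P,v)$, and let $B_u$ be the size of group $u$. There are at most $d$ groups. In group $u$ we have $C(P,v)\subseteq\Gamma(u)$, and $\delta(u)\le d$ because $u<v$.

For this group, the first matrix has as rows the characteristic vectors of the sets $T(P,v)$ within $\Gamma(v)_{<v}$. The second has rows $w\in\Gamma(v)_{<v}$ and columns $j\in\Gamma(u)$, with a $1$ exactly when $w\notin\Gamma(j)$. It is built in $O(d^2)$ time by merging adjacency lists, since every row vertex has degree at most $d$. The zeros in row $P$ of the product give $C(P,v)$.

We process $d^k$ rows at a time, padding with zeros. Since $1/(4k)<\eps$, by~\eqref{eq:mm} the group costs $O((B_u+d^k)d^{1+\eps})$. All the groups of $v$ together cost
\[O\big((B+d^{k+1})d^{1+\eps}\big)=O(Bd^{1+\eps}).\]
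Summing over $v$ gives $O(B(n+m\Delta^{\eps}))$.
\end{proof}

The next search is a variant of the Batch-DFS of~\cite{CR}. Let $M=(n+3)B$.

\begin{Prop}\label{prop:search}
There is a procedure that reports every maximal clique exactly once and uses $O(n^2B+B\tau)$ space. Any time interval in which it reports $q$ cliques lasts at most $(q+M)\tau$ steps, even with $O(n)$ extra work per reported clique.
\end{Prop}
\begin{proof}
Initially only $K_1$ is \emph{pending}. An iteration takes the $B$ deepest pending nodes of the RS-tree, or all of them if there are fewer than $B$. It constructs and reports these cliques, and it makes their children pending by Proposition~\ref{prop:batch}.

The pending children of $P$ are stored in one record of size $O(n)$, consisting of $P$ and their indices. Records are kept in one list per depth and are deleted when exhausted. Constructing a child from its record takes $O(n+m)$ time. So an iteration takes at most $B\tau$ steps if $c$ is large enough.

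If an iteration takes a node of depth $d$, then it takes all pending nodes of depth $d+1$. It thus exhausts all the old records of cliques of depth $d$, and it creates at most $B$ new ones. Hence there are never more than $B$ records per depth. This gives the space bound.

The minimum depth of a pending node never decreases. An iteration with fewer than $B$ nodes takes all the pending nodes, so it increases this minimum or ends the search. There are therefore at most $n+1$ such iterations. An interval with $q$ reports contains at most $q/B$ whole iterations with $B$ nodes, at most $n+1$ other whole iterations, and parts of two more. Its length is at most $(q/B+n+3)B\tau$.
\end{proof}

\subsection{Collecting the Reserve: The Proof of Theorem~\ref{thm:poly}}

For the space bound in part~(a) we compress the trie in the usual way~\cite{Mor68}.

\begin{Prop}\label{prop:compact}
The first $x$ rounds of Algorithm~\ref{alg} can be executed in $O(xn^2)$ time and $O(n^2+xn)$ space.
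\end{Prop}
\begin{proof}
Store the adjacency matrix and the characteristic vectors of $K_1,\dots,K_x$. Membership in $\sigma(K_y,v)$ can then be tested in constant time from the pair $(y,v)$. Keep only the root, the seeds and the nodes with at least two children, which are $O(nx)$ nodes in all.

Each edge now stands for a path. The labels on this path are the elements of one seed within an interval of $V$, so the edge is stored as a pair $(y,v)$ with its first and last label. An insertion skips siblings and reads intervals from left to right in $V$, and it splits at most one edge. It therefore takes $O(n)$ time.

Among the nodes represented by an edge, only the first and the last can be marked. With the counters of Proposition~\ref{prop:time}, traversing an edge thus costs $O(n)$. The edges on the initial path of a scan cost $O(n^2)$ per round. Every other traversed edge is charged to its lower endpoint, a kept node that is entered at most once.
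\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The algorithm has two phases and keeps a queue, the \emph{reserve}.

\smallskip
\emph{First phase.}
Run Algorithm~\ref{alg} until it halts or has reported $2M$ cliques. Use the implementation of Proposition~\ref{prop:compact} for part~(a), and that of Proposition~\ref{prop:time} for part~(b). By Proposition~\ref{prop:buffer}, these cliques become available with time delay $O(\tau)$ from the start. Print those in odd positions, and put the others in the reserve. If there are fewer than $2M$ cliques, print the reserve and stop. Otherwise the reserve now holds $M$ cliques.

\smallskip
\emph{Second phase.}
Start the procedure of Proposition~\ref{prop:search}. Compare each reported clique with $K_{2M}$, in $O(n)$ time. Append it to the reserve if it comes after $K_{2M}$, and discard it otherwise. Exactly the $2M$ cliques of the first phase are discarded, so every maximal clique is printed once. Moreover, an interval in which $q$ cliques are appended lasts at most $(q+3M)\tau$ steps of the procedure.

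Run the procedure in slots of $3\tau$ steps, ending a slot early as soon as the reserve holds $M+1$ cliques. After each slot print one clique from the reserve. When the procedure halts, print the remaining reserve and stop.

\smallskip
\emph{Time delay.}
It suffices to show that the reserve is non-empty at the end of every slot in which the procedure does not halt. Suppose otherwise, and consider the first slot that ends with an empty reserve. Let it be the $t$-th slot since the last printing that left $M$ cliques in the reserve, or since the start of the phase if there was no such printing.

None of these $t$ slots ended early, so they lasted $3t\tau$ steps. During this time $t-1$ cliques were printed, so $q=t-1-M$ cliques were appended. In particular $t>M$. Therefore
\[3t\le q+3M=t-1+2M<3t,\]
a contradiction. So the time delay is $O(\tau)$ throughout.

\smallskip
\emph{Space.}
The queues take $O(nM)=O(n^2B)$ space, and the batched search takes $O(n^2B+B\tau)$. In part~(a) the first phase takes $O(n^2+nM)=O(n^4)$ space, for a total of $O(n^{4+\eps})$. In part~(b) it takes $O((n+m)M)$ space, for a total of $O(n(n+m)\Delta^{k+1})=n^{O(1/\eps)}$.
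\end{proof}

\section{Conclusion}\label{sec:conclusion}

The seeds of the cliques already listed determine a subset of the next seed that certifies it. This gives time delay $O(n+m)$, or $O(n^2/\log n)$, for \MCL{} without matrix multiplication, and it removes the bootstrapping phase from the batched algorithm. Two questions remain open. Can time delay $O(n+m)$ be achieved in polynomial space? And, if polynomial bootstrapping is allowed, can the time delay be reduced to $O(n^{2-\gamma})$ for some constant $\gamma>0$?

\begin{thebibliography}{99}

\bibitem{ABZ26}
A.~Amanov, M.~van den Berg and J.~Zuiddam.
Multiplying matrices via polynomials: exposition and barriers.
arXiv:2610.30054, 2026.

\bibitem{CS23}
F.~Capelli and Y.~Strozecki.
Geometric amortization of enumeration algorithms.
In \emph{Proc.\ STACS}, 2023.

\bibitem{CN85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
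\emph{SIAM J.\ Comput.}, 14:210--223, 1985.

\bibitem{CR}
C.~Comin and R.~Rizzi.
An improved upper bound on maximal clique listing via rectangular fast matrix multiplication.
arXiv:1506.01082, 2015; \emph{Algorithmica}, 80, 2018.

\bibitem{CGMV16}
A.~Conte, R.~Grossi, A.~Marino and L.~Versari.
Sublinear-space bounded-delay enumeration for massive network analytics: maximal cliques.
In \emph{Proc.\ ICALP}, 2016.

\bibitem{JYP88}
D.~S.~Johnson, M.~Yannakakis and C.~H.~Papadimitriou.
On generating all maximal independent sets.
\emph{Inform.\ Process.\ Lett.}, 27:119--123, 1988.

\bibitem{MU04}
K.~Makino and T.~Uno.
New algorithms for enumerating all maximal cliques.
In \emph{Proc.\ SWAT}, 260--272, 2004.

\bibitem{Man19}
G.~Manoussakis.
A new decomposition technique for maximal clique enumeration for sparse graphs.
\emph{Theoret.\ Comput.\ Sci.}, 770, 2019.

\bibitem{Man26}
G.~Manoussakis.
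Tight bounds and output sensitive algorithms for maximal clique enumeration in link streams.
arXiv:2610.11385, 2026.

\bibitem{MM65}
J.~W.~Moon and L.~Moser.
On cliques in graphs.
\emph{Israel J.\ Math.}, 3:23--28, 1965.

\bibitem{Mor68}
D.~R.~Morrison.
PATRICIA: practical algorithm to retrieve information coded in alphanumeric.
\emph{J.\ ACM}, 15:514--534, 1968.

\bibitem{NR99}
L.~Nourine and O.~Raynaud.
A fast algorithm for building lattices.
\emph{Inform.\ Process.\ Lett.}, 71:199--204, 1999.

\bibitem{OAI26}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{TIAS77}
S.~Tsukiyama, M.~Ide, H.~Ariyoshi and I.~Shirakawa.
A new algorithm for generating all the maximal independent sets.
\emph{SIAM J.\ Comput.}, 6:505--517, 1977.

\bibitem{Uzn26}
P.~Uzna\'nski.
Rectangular matrix multiplication from polynomial products.
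arXiv:2610.10494, 2026.

\end{thebibliography}
\end{document}
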